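\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[Dirichlet-improvability for arbitrary norms]{Dirichlet-improvability of badly approximable\\ matrices with respect to arbitrary norms}
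\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Rao proved that badly approximable pairs are Dirichlet-improvable for every norm on $\R^2$. We decide, for all but finitely many $(m,n)$, whether the same is true of $m\times n$ matrices and arbitrary norms on $\R^m$ and $\R^n$. It is true whenever $\min(m,n)=1$, with an explicit improvement of Dirichlet's constant. It is false whenever $m,n\ge2$ and $m+n$ exceeds an absolute constant, and the counterexamples have algebraic entries. For the second statement we construct products of two convex bodies having a critical lattice that comes from a totally real number field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu=(\nu_1,\nu_2)$ consist of a norm on $\R^m$ and a norm on $\R^n$, and put $d=m+n$. To a real $m\times n$ matrix $A$ one attaches the two quantities
\begin{align*}
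c_\nu(A)&:=\limsup_{t\to\infty}\ t^n\min_{q\in\Z^n,\ 0<\nu_2(q)\le t}\dist_{\nu_1}(Aq,\Z^m)^m,\\
b_\nu(A)&:=\liminf_{q\in\Z^n,\ q\to\infty}\ \nu_2(q)^n\dist_{\nu_1}(Aq,\Z^m)^m .
\end{align*}
The number $c_\nu:=\sup_Ac_\nu(A)$ is the best constant in Dirichlet's theorem for these norms. The sets of \textit{Dirichlet-improvable} and of \textit{badly approximable} matrices are
\[
\DI_\nu:=\{A:c_\nu(A)<c_\nu\},\qquad \BA:=\{A:b_\nu(A)>0\};
\]
the second does not depend on $\nu$. Our subject is the inclusion
\begin{equation}\label{incl}
\BA\subset\DI_\nu .
\end{equation}

For supremum norms \eqref{incl} goes back to Davenport and Schmidt \cite{DS}; see \cite{KR3} for general $m,n$ and for weights. Following the work \cite{AS} on the Euclidean norm, Kleinbock and Rao \cite[Theorem 1.1]{KR2} proved \eqref{incl} for $(m,n)=(2,1)$ and every $\nu$. Their proof rests on a classification of the critical lattices of cylinders over planar domains, and no such classification is available in higher dimensions. Their corollary on the set of values of $c_\nu(\cdot)$ has since been superseded: Agin and Weiss \cite{AW} showed that this set is $[0,c_\nu]$ for all $\nu$ and all $(m,n)\neq(1,1)$. That result does not decide \eqref{incl}.

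Our first theorem establishes \eqref{incl} for vectors and for linear forms in every dimension, in a quantitative form.

\begin{thm}\label{positive}
If $\min(m,n)=1$, then for every $\nu$ and every $A$,
\[
c_\nu(A)\le\frac{c_\nu}{1+2^{-d}\big(b_\nu(A)/c_\nu\big)^{d/(d-1)}} .
\]
In particular, $\BA\subset\DI_\nu$.
\end{thm}

One would now like to have \eqref{incl} for all $m$, $n$ and $\nu$. Our main result is that this is false, and that it fails for essentially every $(m,n)$ not covered above.

\begin{thm}\label{negative}
There is an absolute constant $d_0$ with the following property. If $m,n\ge2$ and $m+n\ge d_0$, then there exist a pair of norms $\nu$ and an $m\times n$ matrix $A$ with real algebraic entries such that $A\in\BA\smallsetminus\DI_\nu$.
\end{thm}

\begin{cor}
With at most finitely many exceptions $(m,n)$, the inclusion \eqref{incl} holds for all $\nu$ if and only if $\min(m,n)=1$.
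\end{cor}

Theorem \ref{negative} should be compared with \cite{KR3,KR4}. There improvability is defined by means of a single norm on $\R^d$, which is allowed to mix the coordinates of $q$ with those of $Aq-p$, and the analogue of \eqref{incl} is shown to fail for some such norms. In that setting any lattice can be made critical by a linear change of the norm. Here the unit ball has to be a product $K\times L$, so this device is not available; by Theorem \ref{positive}, the restriction matters. Critical lattices of products are poorly understood. Gargava \cite{G} recently showed that the critical determinant of a product of two four-dimensional balls is smaller than the product of their critical determinants, by exhibiting a good admissible lattice. We need to exhibit a lattice that is exactly critical.

The paper is organized as follows. In \S\ref{lattices} we pass to the space of lattices. In \S\ref{cylinder} we prove a Haj\'os--Minkowski type statement for cylinders in any dimension. In \S\ref{planting} we build a product body around a suitably chosen algebraic lattice, and in \S\ref{rigidity} we prove that this lattice is critical. Theorems \ref{positive} and \ref{negative} are deduced in \S\ref{flow}, which closes with the questions that we leave open.

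\section{A restatement in the space of lattices}\label{lattices}

By a \textit{body} we mean a bounded open convex set symmetric about $0$. A lattice is \textit{admissible} for a body $C$ if it has no nonzero point in $C$. The \textit{critical determinant} $\Delta(C)$ is the least covolume of an admissible lattice, and admissible lattices of this covolume are \textit{critical}.

Let $P$ and $Q$ be the projections of $\R^d=\R^m\times\R^n$ onto the two factors, and let $C_\nu$ be the product of the open unit balls of $\nu_1$ and $\nu_2$. Put
\[
\Lambda_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix}\Z^d,\qquad
a_s:=\begin{bmatrix}e^{s/m}I_m&0\\0&e^{-s/n}I_n\end{bmatrix},
\]
and let $\lambda_\nu(\Lambda)$ be the minimum of $\max\{\nu_1(Pv),\nu_2(Qv)\}$ over nonzero $v\in\Lambda$. For fixed $r>0$, large $s$ and $t=re^{s/n}$, the inequality $\lambda_\nu(a_s\Lambda_A)\le r$ says that $t^n\dist_{\nu_1}(Aq,\Z^m)^m\le r^d$ for some $q\in\Z^n$ with $0<\nu_2(q)\le t$. This gives the first of the identities
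\begin{equation}\label{dani}
c_\nu(A)=\limsup_{s\to\infty}\lambda_\nu(a_s\Lambda_A)^d,\qquad c_\nu=1/\Delta(C_\nu).
\end{equation}
The second follows because the forward orbit of $\Lambda_A$ is dense in the space of unimodular lattices for almost every $A$; see \cite[Proposition 3.2]{KR1}. We also use that $A\in\BA$ if and only if $\{a_s\Lambda_A:s\ge0\}$ is bounded \cite[Theorem 2.20]{Da}.

\section{The critical locus of a cylinder in any dimension}\label{cylinder}

The proof below uses a shear along the axis of the cylinder, as do Chalk and Rogers \cite{CR} and \cite[\S3]{KR2}. The point is that one shear is enough if one does not try to compute $\Delta(C_\nu)$.

\begin{thm}\label{cyl}
Let $\min(m,n)=1$, let $\Lambda$ be admissible for $C_\nu$, and put
\[
\kappa:=\frac{\Delta(C_\nu)}{\covol(\Lambda)}\ \inf_{v\in\Lambda\smallsetminus\{0\}}\nu_1(Pv)^m\nu_2(Qv)^n .
\]
Then $\covol(\Lambda)\ge\big(1+2^{-d}\kappa^{d/(d-1)}\big)\Delta(C_\nu)$. If $\Lambda$ is critical, then it contains a nonzero $v\in2C_\nu$ with $Pv=0$ or $Qv=0$.
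\end{thm}

\begin{proof}
Exchanging the factors and rescaling a coordinate, we may assume that $n=1$ and that $\nu_2$ is the absolute value. Let $K$ be the open unit ball of $\nu_1$. By Minkowski's theorem $K\times\R$ contains infinitely many points of $\Lambda$. List those with $Qv>0$ as $v_1,v_2,\dots$, in such a way that the heights $h_i=Qv_i$ satisfy $1\le h_1\le h_2\le\cdots$.

Put $r=\nu_1(Pv_1)<1$ and $s=(h_2-h_1)/2$, and choose a linear functional $\ell$ on $\R^m$ with $|\ell|\le\nu_1$ and $\ell(Pv_1)=r$. The shear $(p,y)\mapsto(p,y+s\ell(p))$ preserves volume and preserves $K\times\R$. It moves $v_1$ to the height $h:=h_1+sr$, and every other $v_i$ to a height at least $h_2-s\ge h$. The sheared lattice is thus admissible for $K\times(-h,h)$, whose critical determinant is $h\Delta(C_\nu)$. Hence
\begin{equation}\label{shear}
\covol(\Lambda)\ge\Big(h_1+\tfrac12r(h_2-h_1)\Big)\Delta(C_\nu).
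\end{equation}
In particular $\Delta(C_\nu)/\covol(\Lambda)\le1/h_1\le1$. Testing the infimum on $v_1$ and on $v_2-v_1$ gives $\kappa\le r^m$ and $\kappa\le2^m(h_2-h_1)$, and the first claim follows from \eqref{shear}. If $\Lambda$ is critical, then \eqref{shear} forces $h_1=1$ and $r(h_2-h_1)=0$, so we can take $v=v_1$ or $v=v_2-v_1$.
\end{proof}

\section{The critical locus of a product: planting a lattice}\label{planting}

Call a lattice \textit{algebraic} if it equals $g\Z^d$, where $g$ is a real multiple of the matrix $(\iota_i(\omega_j))$ formed from the embeddings $\iota_i$ and a $\Q$-basis $(\omega_j)$ of a totally real field of degree $d$. One may multiply $g$ on the right by any element of $\SL_d(\Q)$, so algebraic lattices are dense among the lattices of any given covolume. This section and the next are devoted to the following theorem.

\begin{thm}\label{product}
If $m,n\ge2$ and $m+n$ is sufficiently large, then there are bodies $K\subset\R^m$ and $L\subset\R^n$ such that $K\times L$ has an algebraic critical lattice.
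\end{thm}

Here is the plan. If the volume of a body $E$ is much larger than $\covol(\Lambda)$, then by Blichfeldt's principle most translates $E-x$, $x\in E$, contain nonzero points of $\Lambda$. We enclose a random sample of these translates in a product body whose volume is not much larger than that of $E$. We then cut off small caps so that a chosen lattice $\Gamma$ becomes admissible. A competing lattice has to place its points in the caps, and this forces it to be very close to $\Gamma$, up to a symmetry of $E$. A first-order computation finishes the proof.

\subsection*{Conventions}
Exchanging the factors if necessary, we assume $m\ge n\ge2$. Throughout, $d$ is large, implied constants are absolute, and $o(1)$ is uniform as $d\to\infty$. We write $|\cdot|$ for the Euclidean norm (for matrices, the Hilbert--Schmidt norm), $|\cdot|_\infty$ for the supremum norm, and $e_i$ for standard basis vectors. Let $B$ be the open Euclidean unit ball of $\R^m$, and put
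\[
W:=(-1,1)^n,\qquad E:=B\times W,\qquad \|x\|:=\max\{|Px|,|Qx|_\infty\}.
\]
Let $\mu$ be the uniform probability measure on $E$. Our parameters are
\[
\alpha:=d^{-1/5},\quad \eta:=e^{-\log^3d},\quad N:=\lceil1/\eta\rceil,\quad V:=e^{\log^4d},\quad \Delta_0:=\vol(E)/V .
\]

A quantity is \textit{negligible} if it is $O(\eta^c)$ for an absolute constant $c>0$. It remains so after taking a square root or multiplying by $e^{O(\log^2d)}$, in particular by a fixed power of $d$. We write $a\approx b$ if $|a-b|$ is negligible, and $a\lessapprox b$ if $a\le b$ up to a negligible error. A property is \textit{typical} if it fails with negligible probability. By Markov's inequality, a nonnegative function with negligible mean is typically negligible.

A finite family of points of $2E$ is \textit{well distributed} if, for every box $R\subset\R^d$ restricting at most four coordinates, the proportion of the points lying in $R$ is $\approx\mu(R)$. Consider a product of at most four functions, each depending on one coordinate and having supremum and variation $O(1)$ on $[-2,2]$. Its mean over a well distributed family is $\approx$ its $\mu$-integral, since each factor is a combination of indicators of intervals with total weight $O(1)$. The coordinate marginals of $\mu$ have densities $O(\sqrt d)$. Hence the property survives adding or deleting a negligible proportion of points, and moving the points within $2E$ by a negligible mean distance.

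\subsection*{The sample of translates}
Given $x_1,\dots,x_N\in E$, let
\[
Z:=\conv\{\pm x_1,\dots,\pm x_N,\pm2e_1,\dots,\pm2e_d\},
\]
and let $Z_i$ be the convex hull of the same generators with $\pm x_i$ omitted. We use Maurey's empirical method \cite{Pi}. Write $z\in Z$ as the expectation of a random generator, and average $k:=\lceil\sqrt d\,\rceil$ independent copies. The variance bound in $\R^m$ and Hoeffding's inequality in $\R^n$ show that the expected $\|\cdot\|$-distance from this average to $z$ is $O(\sqrt{(\log d)/k})<\alpha$. Therefore
\begin{equation}\label{maurey}
\begin{gathered}
\text{every point of $Z$, or of $Z_i$, lies within $\|\cdot\|$-distance $\alpha$}\\
\text{of an average of $k$ generators of that set.}
\end{gathered}
\end{equation}
The number of $k$-tuples of generators is $(2N+2d)^k\le e^{d^{2/3}}$.

Let $\mathcal C$ be the set of lattices that are admissible for $\frac1{10}E$ and have covolume at most $\vol(E)$. For $\Lambda,\Gamma\in\mathcal C$, let $G(\Lambda,\Gamma)$ be the set of $x\in E$ with the following property: for every nonzero $w\in\Lambda$ with $x+w\in E$, there is a nonzero $\gamma\in\Gamma$ such that
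\begin{gather}
Q\gamma\in2W,\qquad |P(w-\gamma)|\le\tfrac1{40},\label{match1}\\
|P(x+\gamma)|^2+|P(w-\gamma)|^2\le|P(x+w)|^2.\label{match2}
\end{gather}
Fix an absolute constant $\beta>0$ with $7000\sqrt{2\beta}\le e^{-1}$. Call an index $i$ \textit{exceptional} for $(\Lambda,\Gamma)$ if
\[
\dist\big(Px_i+tP(w-\gamma),\,PZ_i\big)\le\beta
\]
for some $t\in[0,d]$, $w\in\Lambda$ and $\gamma\in\Gamma$ with $\|w\|,\|\gamma\|\le3$.

\begin{lem}\label{sample}
One can choose $x_1,\dots,x_N\in E$ so that:
\begin{itemize}
\item[\rm(a)] $|Qx_i|_\infty<1-\eta^{1/2}$ for all but a negligible proportion of the indices;
\item[\rm(b)] for all $\Lambda,\Gamma\in\mathcal C$, fewer than $d^8$ indices are exceptional;
\item[\rm(c)] for all $\Lambda,\Gamma\in\mathcal C$, the proportion of $i$ with $x_i\in G(\Lambda,\Gamma)$ is $\approx\mu(G(\Lambda,\Gamma))$.
\end{itemize}
\end{lem}

\begin{proof}
Take the $x_i$ independent with law $\mu$. We show that each property has probability $1-o(1)$. For (a) this is Markov's inequality.

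By Minkowski's theorems, a lattice in $\mathcal C$ has covolume at least $20^{-d}\vol(E)$, and its successive minima with respect to $E$ lie in $[\frac1{10},20^d]$. It has a basis of vectors of norm at most $d\,20^d$, so by Cramer's rule it equals $g\Z^d$ with $|g|,|g^{-1}|\le e^{d^3}$. By comparing volumes, it has at most $81^d$ points with $\|w\|\le4$.

For (b), round the entries of $g$ to multiples of $e^{-2d^3}$, and choose one representative in $\mathcal C$ for each rounded matrix that occurs. For a pair of representatives, let $D$ be the set of all $tP(w-\gamma)$, where $w$ and $\gamma$ are points of the two lattices of norm at most $4$, and $t\in[0,d]\cap\frac1d\Z$. There are $e^{O(d^5)}$ such sets, each with at most $7000^d$ elements. By \eqref{maurey}, for every $(\Lambda,\Gamma)$ there is a $D$ such that every exceptional $i$ satisfies
\begin{equation}\label{explain}
Px_i\in Pz_i-D+2\beta B,
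\end{equation}
where $z_i$ is an average of $k$ generators of $Z_i$.

Suppose that there are $d^8$ exceptional indices. Join two of them, $i$ and $j$, if $\pm x_j$ is used in $z_i$. This graph has at most $kd^8$ edges, so by Tur\'an's theorem it has an independent set $I$ of size $d^7$. Now fix $D$, $I$ and the $k$-tuples defining $z_i$ for $i\in I$, and condition on the $x_j$ with $j\notin I$. The points $z_i$ are then fixed. The events \eqref{explain}, $i\in I$, are independent, and each has probability at most $7000^d(2\beta)^m\le e^{-d}$. So (b) fails with probability at most
\[
e^{O(d^5)}\big(Ne^{d^{2/3}}e^{-d}\big)^{d^7}=o(1).
\]

For (c), note that only vectors of norm at most $3$ enter the definition of $G(\Lambda,\Gamma)$. Their integer coordinates range over a fixed set of size $e^{O(d^4)}$. Thus membership in $G(\Lambda,\Gamma)$ is a Boolean combination of $s=e^{O(d^4)}$ polynomial inequalities of degree at most $2$, in $x$ and in the $p=2d^2$ entries of the two bases. Such a family of sets has Vapnik--Chervonenkis dimension $O(p\log s)=O(d^6)$ by \cite[Theorem 2.2]{GJ}. By the uniform law of large numbers \cite{VC}, with probability $1-o(1)$ the error in (c) is $O(\sqrt{d^6(\log N)/N})$ for all $\Lambda,\Gamma$ simultaneously.
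\end{proof}

We fix such points $x_1,\dots,x_N$ from now on.

\subsection*{The lattice}
Let $\Gamma$ be a Haar-random lattice of covolume $\Delta_0$. We need three facts about it.
\begin{itemize}
\item (Siegel \cite{Si}, Rogers \cite{Ro}.) For bounded measurable $f$ with compact support, $\sum_{\gamma\ne0}f(\gamma)$ has mean $\Delta_0^{-1}\int f$ and variance $O(\Delta_0^{-1}\int f^2)$.
\item (Same references.) The expected number of linearly independent pairs of points of $\Gamma$ in a measurable set $U\subset\R^d\times\R^d$ is $\vol(U)/\Delta_0^2$.
\item (Ordentlich, Regev and Weiss \cite[Theorem 1.1]{ORW}.) Let $d>25$ and $\epsilon,\delta\in(0,1)$, and let $U\subset\R^d$ be a bounded convex set with $\vol(U)/\Delta_0\ge2^{66}(\epsilon\delta)^{-6.5}d^3$. With probability at least $1-\delta$, \textit{every} translate of $\Gamma$ has between $(1-\epsilon)\vol(U)/\Delta_0$ and $(1+\epsilon)\vol(U)/\Delta_0$ points in $U$.
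\end{itemize}

Put $\zeta:=1/(\eta V)$; this is smaller than any fixed power of $\eta$. For $1\le j\le n$, define the thin shell
\[
\Omega_j:=B\times\Big\{y:\ |y_l|<1\text{ for }l\ne j,\ \ 1<y_j<3,\ \ \big|y_j+\eta|y|^2-2\big|<\zeta\Big\}.
\]
Let $\mu_j$ be the image of $\mu$ under the map that replaces the coordinate $y_j$ by $2$.

\begin{lem}\label{gamma}
There is an algebraic lattice $\Gamma$ of covolume $\Delta_0$ with the following properties.
\begin{itemize}
\item[\rm(i)] It is admissible for $\big((1-4\alpha)B+2PZ\big)\times(W+QZ)$.
\item[\rm(ii)] It is admissible for $\big(\frac1{10}B+PZ\big)\times6W$. In particular $\Gamma\in\mathcal C$.
\item[\rm(iii)] For every $x\in\R^d$, the set $(x+\Gamma)\cap E$ is well distributed, and its cardinality divided by $V$ is $\approx1$.
\item[\rm(iv)] Each set $S_j:=\Gamma\cap\Omega_j$ is nonempty, and its moments of order at most $2$ are $\approx$ those of $\mu_j$.
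\item[\rm(v)] For distinct $\gamma,\gamma'\in\bigcup_jS_j$ we have $\big||Q\gamma|-|Q\gamma'|\big|>\eta^6$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that a random $\Gamma$ has these properties with probability $1-o(1)$. By \eqref{maurey} and $m\ge n$, the volumes of the bodies in (i) and (ii), divided by $\Delta_0$, are at most
\[
Ve^{2d^{2/3}}(1-2\alpha)^m(1+\alpha)^n=o(1)\quad\text{and}\quad Ve^{d^{2/3}}\big(\tfrac1{10}+\alpha\big)^m6^n=o(1).
\]
Siegel's formula gives (i) and (ii).

For (iii), apply the third fact with $\epsilon=\eta$ and $\delta=\eta^9$. We apply it to $(1\pm\eta)E$, and to the $O(d^4\eta^{-8})$ sets $E\cap R$, where $R$ is a box restricting at most four coordinates, with endpoints in $\eta\Z$ and $\mu(R)\ge\eta$. Any box restricting at most four coordinates is contained in one of these boxes of negligibly larger measure. Unless its own measure is negligible, it also contains one of negligibly smaller measure. This gives (iii).

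The fibers of $\Omega_j$ in the direction $y_j$ are intervals of length $2\zeta(1+O(\eta))$, on which $y_j\approx2$. So $\vol(\Omega_j)/\Delta_0=\eta^{-1}(1+O(\eta))$, and the moments of order at most $2$ of the uniform measure on $\Omega_j$ are $\approx$ those of $\mu_j$. Rogers' bound and Chebyshev's inequality give (iv).

Suppose that on $\Omega_j$ we confine $|y|$ to an interval of length $2\eta^6$. Then $y_j$, and hence $\sum_{l\ne j}y_l^2$, is confined to an interval of length $O(\eta^5)$. Since $n\ge2$, this defines a subset of $\Omega_j$ of relative volume $O(\eta^{5/2})$. The expected number of linearly independent pairs violating (v) is therefore $O(n^2\eta^{1/2})$. Two proportional points of $\bigcup_j\Omega_j$ are at negligible distance from each other, so dependent pairs are excluded by (ii).

Almost surely $\Gamma$ has no point on the boundaries of the $\Omega_j$ or of the bodies in (i) and (ii). So (i), (ii), (iv) and (v) persist for $g\Gamma$ when $g\in\SL_d(\R)$ is close enough to the identity. So does (iii), because $g^{-1}E$ then lies between $(1-\eta)E$ and $(1+\eta)E$. We choose $g$ so that $g\Gamma$ is algebraic.
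\end{proof}

We fix this lattice $\Gamma$. Property (v) is the one that cannot be had for $n=1$.

\subsection*{The body $L$}
Let $\varphi:[0,\infty)\to\R$ be the piecewise linear function with nodes $(0,0)$ and $(|Q\gamma|,\,2-|Q\gamma|_\infty)$, $\gamma\in\bigcup_jS_j$, continued linearly after the last node. At the nodes we have $\varphi(r)=\eta r^2+O(\zeta)$. By (v), the slope between consecutive nodes $r<r'$ is $\eta(r+r')+O(\zeta\eta^{-6})$, and these slopes are positive and increasing. Thus $\varphi$ is convex and increasing, with Lipschitz constant $O(\eta\sqrt d)$. Put
\[
L_1:=\{y\in\R^n:|y|_\infty+\varphi(|y|)<2\},\qquad L:=L_1\cap(W+QZ).
\]
These are bodies, and $L_1$ is invariant under signed permutations of the coordinates. Moreover
\begin{equation}\label{Lprops}
(2-\eta^{1/2})W\subset L_1\subset2W,\qquad(1+\tfrac1d)W\subset L,\qquad QS_j\subset\partial L_1 .
\end{equation}

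\subsection*{The body $K$}
Put $K_0:=B+PZ$, so that $(1+\frac1d)B\subset K_0\subset3B$. Let $Y$ be the finite set of nonzero points of $\Gamma$ in $K_0\times L$. For $\gamma\in Y$ we choose $z_\gamma\in PZ$, with $z_{-\gamma}=-z_\gamma$, and set $b_\gamma:=P\gamma+z_\gamma$. The choice is made by the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If $|P\gamma|<1$, take $z_\gamma=0$.
\item[(R2)] If possible, take $z_\gamma$ of the form $\pm Px_i$ with $|b_\gamma|\le1+1/\log d$.
\item[(R3)] Take any $z_\gamma\in PZ$ with $|b_\gamma|<1$.
\end{itemize}
Say that $\gamma\in Y$ \textit{removes} $p\in\R^m$ if $\langle p-P\gamma,b_\gamma\rangle\ge0$. Let $K$ be the set of points of $K_0$ that no $\gamma\in Y$ removes. The next lemma says that each cut takes only a small cap from each of the balls $B-z$, $z\in PZ$, which make up $K_0$.

\begin{lem}\label{cap}
Suppose that $\gamma\in Y$ removes $p$. Let $z\in PZ$ and $b=p+z$, and suppose that $|b|,|b_\gamma|\le1+\epsilon$, where $\alpha\le\epsilon\le1$. Then
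\[
|b-b_\gamma|^2\le|b|^2-|b_\gamma|^2+2\langle z_\gamma-z,b_\gamma\rangle=O(\sqrt\epsilon).
\]
\end{lem}

\begin{proof}
The inequality restates that $\gamma$ removes $p$, since $p-P\gamma=b-b_\gamma+z_\gamma-z$. By Lemma \ref{gamma}(i), $|b_\gamma+z'|\ge1-4\alpha$ for all $z'\in PZ$. Taking $z'=0$ gives $|b|^2-|b_\gamma|^2\le11\epsilon$. Using $\pm\sqrt\epsilon\,z'$ in place of $z'$, together with $|z'|\le2$, gives $2\sqrt\epsilon\,|\langle b_\gamma,z'\rangle|\le15\epsilon$ for all $z'\in PZ$.
\end{proof}

Taking $z=0$ and $\epsilon=1/\log d$, we obtain:
\begin{equation}\label{central}
\text{if }|p|\le1+\tfrac1d\text{ and $\gamma$ removes $p$, then }|p-b_\gamma|=o(1).
\end{equation}
Since $|b_\gamma|\ge1-4\alpha$, it follows that $K\supset\frac12B$. Thus $K$ is a body. Each $\gamma\in Y$ removes $P\gamma$, so $\Gamma$ is admissible for $K\times L$.

\section{The critical locus of a product: completing the proof of Theorem \ref{product}}\label{rigidity}

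Throughout this section, $\Lambda$ is admissible for $K\times L$ and $\covol(\Lambda)\le\Delta_0$. We have to show that $\covol(\Lambda)=\Delta_0$. Note that $\Lambda\in\mathcal C$, and put $G:=G(\Lambda,\Gamma)$.

\begin{lem}\label{matching}
$\mu(G)\approx1$.
\end{lem}

\begin{proof}
By Lemma \ref{sample}, it is enough to show that $x_i\in G$ whenever $i$ is not exceptional and $|Qx_i|_\infty<1-\eta^{1/2}$. Let $w\in\Lambda$ be nonzero with $x_i+w\in E$. Then $Pw\in K_0$, and $Qw\in L$ by \eqref{Lprops}. By admissibility, some $\gamma\in Y$ removes $Pw$. We have $Q\gamma\in2W$ and $\|w\|,\|\gamma\|\le3$.

Apply Lemma \ref{cap} with $z=Px_i$ and $b=P(x_i+w)$. It gives $|b-b_\gamma|=o(1)$ in all cases, and $|b-b_\gamma|=O(\alpha^{1/4})$ if (R3) was used for $\gamma$. If $z_\gamma=Px_i$, then $b_\gamma=P(x_i+\gamma)$, and the lemma yields \eqref{match1} and \eqref{match2}, as required.

Suppose that $z_\gamma\ne Px_i$. As $Z_i$ is convex and symmetric, we can write $z_\gamma=\tau Px_i+(1-\tau)z'$ with $-1\le\tau<1$ and $z'\in PZ_i$. Then
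\begin{equation}\label{foreign}
Px_i+\frac{P(w-\gamma)}{1-\tau}-z'=\frac{b-b_\gamma}{1-\tau}.
\end{equation}
Under (R1) or (R2) we can take $\tau\in\{0,-1\}$. Under (R3), the failure of (R2) gives $1/\log d<|z_\gamma-Px_i|\le3(1-\tau)$. In each case $1/(1-\tau)\le d$, and the right side of \eqref{foreign} is $o(1)$. So $i$ is exceptional, a contradiction.
\end{proof}

By Lemma \ref{gamma}(ii), for each $w\in\Lambda$ at most one $\gamma\in\Gamma$ satisfies \eqref{match1}. When it exists, we denote it by $\phi(w)$. For the same reason, $\phi(w+w')=\phi(w)+\phi(w')$ whenever all three terms are defined.

For a coset $\theta\in\R^d/\Lambda$, call $C_\theta:=\theta\cap G$ its \textit{cluster}. If $x,x'$ lie in one cluster, then $\phi(x-x')$ is defined, and it is nonzero for $x\neq x'$. Define $\Phi=(\Phi_1,\dots,\Phi_n):E\to2W$ by $\Phi=0$ outside $G$, and
\[
\Phi(x):=\frac1{\#C_\theta}\sum_{x'\in C_\theta}Q\phi(x-x')\qquad(x\in C_\theta).
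\]
Then
\begin{equation}\label{cocycle}
\Phi(x)-\Phi(x')=Q\phi(x-x')\qquad(x,x'\in C_\theta).
\end{equation}
We give $\R^d/\Lambda$ its Haar probability measure.

\begin{lem}\label{clusters}
For typical $\theta$ the following hold:
\begin{itemize}
\item[\rm(a)] $\#C_\theta/V\approx1$;
\item[\rm(b)] the mean of $|P(x-x')-P\phi(x-x')|$ over $x,x'\in C_\theta$ is negligible;
\item[\rm(c)] the family $(Px,\Phi(x))$, $x\in C_\theta$, is well distributed.
\end{itemize}
Moreover, the law of a uniformly chosen point of the cluster of a random $\theta$ is at negligible total variation distance from $\mu$.
\end{lem}

\begin{proof}
Fix $x'\in C_\theta$. For $x\in C_\theta$, the points $x'+\phi(x-x')$ are distinct, and their $P$-projections lie in $B$ by \eqref{match2}. Their $Q$-projections have pairwise differences in $2W$. Since $W$ is a cube, they lie in a single translate $t+W$. So the points
\[
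\hat x:=x'+\phi(x-x')-(0,t)
\]
belong to $E$ and to one coset of $\Gamma$. By Lemma \ref{gamma}(iii), $\#C_\theta/V\lessapprox1$ for every $\theta$. On the other hand, the mean of $\#C_\theta/V$ over $\theta$ is $\mu(G)\Delta_0/\covol(\Lambda)\ge\mu(G)\approx1$. Hence $\#C_\theta/V\approx1$ in $L^1$. This proves (a) and the last assertion.

When (a) holds, the points $\hat x$ make up all but a negligible proportion of the points of their coset in $E$, so they are well distributed. In particular, the mean of $Q\hat x$ is negligible, whence $\Phi(x)\approx Q\hat x$. Also, the mean of $|P\hat x|^2$ is $\approx\int|Px|^2\,d\mu$. By \eqref{match2},
\[
|P(x-x')-P\phi(x-x')|^2=|Px-P\hat x|^2\le|Px|^2-|P\hat x|^2 .
\]
By the last assertion of the lemma, the mean of the right side over $x,x'\in C_\theta$ and over $\theta$ is negligible. This gives (b). For a suitable $x'$, the family in (c) is then a negligible perturbation of the family $\hat x$, which gives (c).
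\end{proof}

So far we have matched only the $P$-coordinates of the two lattices. To match the $Q$-coordinates we study how $\Phi$ changes under translations.

\begin{lem}\label{slide}
Let $\chi_1,\dots,\chi_n:\R\to[-1,1]$ be nondecreasing, and put $f_l=\chi_l\circ\Phi_l$. For every $v\in\R^d$,
\[
\sum_{l=1}^n\int_{E\cap(E-v)}|f_l(x+v)-f_l(x)|\,d\mu\ \lessapprox\ 2\mu\big(E\smallsetminus(E-v)\big).
\]
If $Qv=0$ and $|v|\le d^{-2}$, then the left side is negligible.
\end{lem}

\begin{proof}
Let $C^*:=\{x\in C_\theta:x+v\in G\}$. For typical $\theta$, the conclusions of Lemma \ref{clusters} hold for both $\theta$ and $\theta+v$. Also, by Lemma \ref{matching}, only a negligible proportion of the points of $C_\theta$ satisfy $x+v\in E\smallsetminus G$. Fix such a $\theta$ with $C^*\neq\varnothing$. By \eqref{cocycle}, $\Phi(x+v)-\Phi(x)$ takes a constant value $t$ on $C^*$. By Lemma \ref{clusters}(c) for $\theta+v$, the points $x\in C^*$ with $\Phi(x)+t\notin W$ form a negligible proportion of $C_\theta$.

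Define functions of $y\in\R^n$ by
\[
I_l:=\mathbf 1_{\{|y_l+t_l|\ge1\}},\qquad J_l:=\tfrac12(1-I_l)\,|\chi_l(y_l+t_l)-\chi_l(y_l)| .
\]
If $y$ is uniform in $W$, then $\EE I_l=p_l:=\min\{1,|t_l|/2\}$, and $\EE J_l\le p_l$ by monotonicity of $\chi_l$. We claim that
\begin{equation}\label{local}
\frac1{\#C_\theta}\sum_{x\in C^*}\Big(1+\frac12\sum_l|f_l(x+v)-f_l(x)|\Big)\lessapprox1 .
\end{equation}
If some $p_l$ equals $1$, then $\#C^*/\#C_\theta$ is negligible by Lemma \ref{clusters}(c), and the claim holds. Otherwise put
\[
r_l:=\frac{p_l}{1-p_l},\qquad r:=\sum_lr_l,\qquad H:=1-\sum_l\frac{1+r_l}{1+r}\,I_l .
\]
Then $\EE H=1/(1+r)$ and $\Var H=r/(1+r)^2$, so $\EE H^2=1/(1+r)$. On the event $I_l=0$ the function $H$ does not depend on $y_l$. Hence
\[
\EE(J_lH^2)=\EE J_l\cdot\EE(H^2\mid I_l=0)\le p_l\,\frac{\EE H^2}{1-p_l}=\frac{r_l}{1+r},
\]
and so $\EE\big(H^2(1+\sum_lJ_l)\big)\le1$.

The function $H^2(1+\sum_lJ_l)$ is a sum of $O(d^3)$ products of at most three functions of one coordinate, each with supremum and variation $O(1)$. Its mean over the points $y=\Phi(x)$, $x\in C_\theta$, is therefore $\lessapprox1$. It is nonnegative, and $H=1$ wherever $y+t\in W$. This proves \eqref{local}. Averaging \eqref{local} over $\theta$ gives the first assertion.

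Now let $Qv=0$ and $|v|\le d^{-2}$. Up to a negligible proportion of $C_\theta$, the points with $I_l(\Phi(x))=1$ satisfy $x+v\notin E$, and so $1-|Px|^2\le2d^{-2}$. Take the mean of $(1-|Px|^2)I_l(\Phi(x))$ over $C_\theta$. By Lemma \ref{clusters}(c) we get
\[
\frac{2}{m+2}\,p_l\lessapprox\frac{2}{d^2}\,p_l .
\]
So $p_l\approx0$, and the mean of $J_l(\Phi(x))$ over $C_\theta$ is negligible. Averaging over $\theta$ gives the second assertion.
\end{proof}

The next proof uses the Efron--Stein decomposition \cite{ES}, in the spirit of the Friedgut--Kalai--Naor theorem \cite{FKN}.

\begin{lem}\label{perm}
There is a signed permutation matrix $\sigma$ with $\int|\Phi(x)-\sigma Qx|\,d\mu\approx0$.
\end{lem}

\begin{proof}
We begin by smoothing. Let $\varepsilon\ge\eta$ be a negligible bound for the errors in Lemma \ref{slide}, and put $s=\sqrt\varepsilon$ and $\rho=1-ds$. Then $\rho E+[-s,s]^d\subset E$ and $\mu(\rho E)\approx1$. For $f=\chi_l\circ\Phi_l$ and $x\in\rho E$, let $\tilde f(x)$ be the mean of $f$ over $x+[-s,s]^d$. For $y\in\rho W$, let $F(y)$ be the mean of $\tilde f(\cdot,y)$ over $\rho B$. These functions are Lipschitz and take values in $[-1,1]$. By Lemma \ref{slide}, $\tilde f\approx f$ in $L^1(\rho E,\mu)$. Moreover,
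\[
\int_{\rho E}|\partial_i\tilde f|\,d\mu\le\frac1{2s}\int_{E\cap(E-2se_i)}|f(x+2se_i)-f(x)|\,d\mu .
\]

For $i\le m$ the right side is negligible. The $L^1$ Poincar\'e inequality holds on a convex domain with constant half the diameter \cite{AD}. Applied on $\rho B$, it gives $F(Qx)\approx f(x)$ in $L^1(\rho E,\mu)$.

For $i>m$ we have $\mu(E\smallsetminus(E-2se_i))=s$. Let $T_j(F)$ be the mean of $|\partial_jF|$ over $\rho W$. Lemma \ref{slide} shows that, for any choice of $\chi_1,\dots,\chi_n$, the corresponding functions $F_1,\dots,F_n$ satisfy
\begin{equation}\label{budget}
\sum_lT_j(F_l)\lessapprox1\qquad(1\le j\le n).
\end{equation}

First take every $\chi_l$ to be the sign function. By Lemma \ref{clusters}, the distribution function of $\Phi_l$ under $\mu$ is $\approx$ that of the uniform law on $(-1,1)$. Thus $\Var F_l\approx1$. Let $F=\sum_SF^S$ be the orthogonal decomposition of $F=F_l$ on the product space $\rho W$. Here $F^S$ depends on the variables in $S\subset\{1,\dots,n\}$ and has mean zero in each of them. Write $\Var_j$ for the variance in $y_j$ alone.

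The variance of a $[-1,1]$-valued function on an interval is at most its standard deviation, which is at most half its total variation. Therefore $\|F^{\{j\}}\|_2\le T_j(F)$, and
\[
1\approx\Var F\le\sum_S\#S\,\|F^S\|_2^2=\sum_j\EE\Var_jF\le\sum_jT_j(F).
\]
Sum over $l$ and compare with \eqref{budget}. We find that, for each $l$, these inequalities are equalities up to negligible errors. Consequently
\[
\sum_j\|F^{\{j\}}\|_2^2\approx1\qquad\text{and}\qquad\sum_j\|F^{\{j\}}\|_2\lessapprox1 .
\]
So $\|F^{\{j\}}\|_2\approx1$ for some $j=\pi(l)$, and $T_{\pi(l)}(F_l)\approx1$. By \eqref{budget}, $\pi$ is a permutation.

Now fix $l$, and replace $\chi_l$ alone by the identity truncated to $[-1,1]$. Call the resulting function $U$; thus $U(Qx)\approx\Phi_l(x)$ in $L^1$. By \eqref{budget}, $T_j(U)\approx0$ for $j\ne\pi(l)$, and $T_{\pi(l)}(U)\lessapprox1$. Averaging out the other variables, we get $U(y)\approx u(y_{\pi(l)})$ in $L^1$, where $u$ has total variation $\lessapprox2$.

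The distribution of $u$ is uniform on $(-1,1)$ up to negligible errors, so its oscillation is $\approx2$. Hence either its positive or its negative variation is negligible, and $u$ is uniformly $\approx$ a monotone function. Its distribution now forces $u(y)\approx y$ or $u(y)\approx-y$. This proves the lemma.
\end{proof}

We extend $\sigma$ to $\R^d$ by letting it act trivially on $\R^m$.

\begin{lem}\label{near}
We have $\sigma\Lambda=g\Gamma$ for a matrix $g\approx I_d$.
\end{lem}

\begin{proof}
By Seysen's theorem \cite[Theorem 7]{Se}, $\Gamma$ has a basis $(\gamma_i)$ whose dual basis $(\xi_i)$ satisfies $|\gamma_i||\xi_i|\le e^{O(\log^2d)}$. We have $|\gamma_i|\ge\frac1{10}$. Since every translate of $E$ meets $\Gamma$, we also have $|\xi_i|\ge1/(2\sqrt d)$. Thus all of these vectors have length at most $e^{O(\log^2d)}$.

Fix $i$, put $\xi=\sigma^T\xi_i$, and write $\mathrm e(t)=e^{2\pi\sqrt{-1}\,t}$. Let $f(\theta)$ be the mean of $\mathrm e(\langle\xi,x\rangle)$ over $x\in C_\theta$, with $f(\theta)=0$ if the cluster is empty. By \eqref{cocycle} and Lemmas \ref{clusters} and \ref{perm}, a typical pair $x,x'$ in a typical cluster satisfies $\sigma(x-x')\approx\phi(x-x')\in\Gamma$. Therefore
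\begin{equation}\label{eigen}
\int\big|f(x+\Lambda)-\mathrm e(\langle\xi,x\rangle)\big|\,d\mu\approx0,
\end{equation}
and in particular $\|f\|_2\approx1$.

Let $v\in[0,d^{-4}]^d$. A typical cluster is itself well distributed, by Lemmas \ref{clusters} and \ref{perm}. The mean of $1-|Px|^2$ over it is then $\approx\frac2{m+2}\ge\frac2d$. So, up to a negligible error, a proportion at least $1/d$ of its points have $1-|Px|^2\ge1/d$. The proportion with $|Qx|_\infty\ge1-d^{-3}$ is $\lessapprox d^{-2}$. Hence a proportion at least $1/(2d)$ of its points satisfy $x+v\in E$. Using \eqref{eigen} at such points $x$ and at $x+v$, we obtain
\[
\big\|f(\cdot+v)-\mathrm e(\langle\xi,v\rangle)f\big\|_2\approx0 .
\]
By Parseval's identity, with $\Lambda^*$ the dual lattice,
\[
\sum_{\xi'\in\Lambda^*}|\hat f(\xi')|^2\,\big|\mathrm e(\langle\xi'-\xi,v\rangle)-1\big|^2\approx0 .
\]
Average over $v$. For some $\xi'=\xi_i'\in\Lambda^*$, the mean of $|\mathrm e(\langle\xi'-\xi,v\rangle)-1|^2$ over the cube $[0,d^{-4}]^d$ is negligible. This forces $\xi_i'\approx\sigma^T\xi_i$.

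Define $h(x):=\sum_i\langle\xi_i',x\rangle\gamma_i$. Then $h\approx\sigma$ and $h\Lambda\subset\Gamma$. The index of $h\Lambda$ in $\Gamma$ is $|\det h|\covol(\Lambda)/\Delta_0<2$, so $h\Lambda=\Gamma$. Take $g=\sigma h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
It remains to show that $\det g\ge1$. Let $\gamma$ be a nonzero point of $S_0:=\Gamma\cap E$ or a point of some $S_j$, $j\geq 1$, and put $w=\sigma^{-1}g\gamma\in\Lambda$. Then $Pw=Pg\gamma\approx P\gamma$, so $Pw\in(1+\frac1d)B\subset K_0$. If $\gamma'\in Y$ removes $Pw$, then \eqref{central} gives $P(\gamma-\gamma')\in\frac1{10}B+PZ$. Hence $\gamma'=\gamma$, by Lemma \ref{gamma}(ii). We consider the two kinds of points in turn.

\smallskip
\noindent\textbf{Case 1:} $\gamma\in S_0$. Here $Qw\in L$ by \eqref{Lprops}, so $Pw$ is removed, necessarily by $\gamma$. By (R1) we have $b_\gamma=P\gamma$, and therefore
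\begin{equation}\label{contactK}
|Pg\gamma|\ge|P\gamma| .
\end{equation}

\noindent\textbf{Case 2:} $\gamma\in S_j$ with $j\ge1$. Here $Q\gamma\in\partial L_1$, so $\gamma\notin Y$ and nothing removes $Pw$. Thus $Pw\in K$ and $Qw\notin L$. On the other hand,
\[
Qg\gamma\in W+\tfrac32e_j+\tfrac1{2n}W\subset W+\conv\{\pm2e_1,\dots,\pm2e_n\}.
\]
The last set is $\sigma$-invariant and contained in $W+QZ$. So $Qw\notin L_1$, and by invariance $Qg\gamma\notin L_1$. For both $Q\gamma$ and $Qg\gamma$ the supremum norm equals the $j$th coordinate. Hence
\begin{equation}\label{contactL}
(Qg\gamma)_j+\varphi(|Qg\gamma|)\ge2=(Q\gamma)_j+\varphi(|Q\gamma|).
\end{equation}

Multiplying $g$ on the left by a rotation of $\R^m$ affects neither $\det g$ nor \eqref{contactK} and \eqref{contactL}. By polar decomposition, we may thus assume that $g=I_d+X$, where $|X|$ is negligible and the upper left $m\times m$ block $X_{11}$ is symmetric. Let $X_{12}$ be the upper right block, and put
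\[
q_0(x):=\langle PXx,Px\rangle,\qquad q_j(x):=(QXx)_j\quad(1\le j\le n).
\]
Recall that $\varphi$ has negligible Lipschitz constant. By \eqref{contactK} and \eqref{contactL}, there is a negligible $\varepsilon$ such that $q_j\ge-\varepsilon|X|$ on $S_j$, for $0\le j\le n$. Also $|q_j|\le d|X|$ on $S_j$, so $q_j^2\le d|X|(q_j+2\varepsilon|X|)$ there. Average over $S_j$ and use Lemma \ref{gamma}(iii) and (iv). With $\mu_0:=\mu$ and a negligible $\varepsilon'$, we get
\begin{equation}\label{moments}
\int q_j^2\,d\mu_j\le d|X|\int q_j\,d\mu_j+\varepsilon'|X|^2\qquad(0\le j\le n).
\end{equation}

Direct computation gives $\int q_0\,d\mu=\tr X_{11}/(m+2)$ and
\[
\int q_0^2\,d\mu=\frac{(\tr X_{11})^2+2|X_{11}|^2}{(m+2)(m+4)}+\frac{|X_{12}|^2}{3(m+2)}\ge\frac{|PX|^2}{d^2}.
\]
For $j\ge1$, the integral $\int q_j\,d\mu_j$ is twice the $(m+j)$th diagonal entry of $X$. The integral $\int q_j^2\,d\mu_j$ is at least $1/d$ times the squared length of the $(m+j)$th row.

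Add the inequalities \eqref{moments}, with weight $m+2$ for $j=0$ and weight $\frac12$ for $j\ge1$. This gives
\[
d^{-2}|X|^2\le d|X|\tr X+2d\varepsilon'|X|^2,
\]
so $\tr X\ge|X|/(2d^3)$. As $|X|$ is negligible,
\[
\log\det g\ge\tr X-|X|^2\ge0 .
\]
Thus $\covol(\Lambda)\ge\Delta_0$, and $\Gamma$ is critical for $K\times L$.
\end{proof}

\section{Critical lattices and the flow}\label{flow}

The first proof is a quantitative form of the limiting argument in \cite{DS} and \cite[\S5]{KR2}.

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $b:=b_\nu(A)$ and $c:=c_\nu(A)$ are positive. By \eqref{dani} and Mahler's compactness criterion, there are $s_k\to\infty$ with $a_{s_k}\Lambda_A\to\Lambda$ and $\lambda_\nu(\Lambda)^d=c$.

A nonzero $v\in\Lambda$ is a limit of vectors $a_{s_k}(Aq_k-p_k,q_k)$, with $(p_k,q_k)\in\Z^d\smallsetminus\{0\}$. Here $Aq_k-p_k\to0$, so $q_k\ne0$ for large $k$. Since $b>0$, no nonzero $q\in\Z^n$ has $Aq\in\Z^m$, and hence $q_k\to\infty$. The function $\nu_1(Pv)^m\nu_2(Qv)^n$ is $a_s$-invariant, so its value at $v$ is at least $b$.

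The lattice $c^{-1/d}\Lambda$ is admissible for $C_\nu$ and has covolume $1/c$. For it, the number $\kappa$ of Theorem \ref{cyl} is at least $b\,\Delta(C_\nu)=b/c_\nu$. That theorem now gives
\[
\frac1c\ge\frac{1+2^{-d}(b/c_\nu)^{d/(d-1)}}{c_\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Take $K$, $L$ and the algebraic lattice $\Gamma=g\Z^d$ from Theorem \ref{product}. After reordering the columns, the upper left $m\times m$ block of $g$ is invertible, and we can write
\[
g=\begin{bmatrix}g_1&0\\0&g_2\end{bmatrix}\begin{bmatrix}I_m&0\\M&I_n\end{bmatrix}\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix}.
\]
The matrix $A$ does not change when $g$ is multiplied by a scalar, so its entries are real algebraic numbers. Let $\nu_1$ and $\nu_2$ have unit balls $g_1^{-1}K$ and $g_2^{-1}L$. The lattice $\Gamma':=\diag(g_1,g_2)^{-1}\Gamma$ is unimodular and critical for $C_\nu$. Thus $c_\nu=1$ and $\lambda_\nu(\Gamma')=1$.

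By Dirichlet's unit theorem, the orbit of $\Gamma$ under the positive diagonal matrices of determinant one is a compact torus, on which $a_s$ acts by translations. So the $a_s$-orbit of $\Gamma$ is bounded, and $a_{s_k}\Gamma\to\Gamma$ for some $s_k\to\infty$. The same holds for $\Gamma'$, since $\diag(g_1,g_2)$ commutes with $a_s$. Finally,
\[
a_s\Lambda_A=\begin{bmatrix}I_m&0\\-e^{-s/m-s/n}M&I_n\end{bmatrix}a_s\Gamma' .
\]
Hence the forward orbit of $\Lambda_A$ is bounded and accumulates at $\Gamma'$. The first property gives $A\in\BA$. By \eqref{dani}, the second gives $c_\nu(A)=1=c_\nu$.
\end{proof}

We conclude with an extension and with what remains open.

\begin{rem}
By the last assertion of Theorem \ref{cyl}, if $\min(m,n)=1$ then every critical lattice of $C_\nu$ diverges in one time direction under each of the weighted flows of \cite{KR3}. By \cite[Proposition 4.1]{KR3}, the inclusion in Theorem \ref{positive} therefore also holds for approximation with arbitrary weights.
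\end{rem}

\begin{rem}
We have not computed $d_0$, and our proof would give a very large value. We do not know whether \eqref{incl} holds for all $\nu$ in the finitely many cases $m,n\ge2$, $m+n<d_0$. The first of them, $m=n=2$, concerns products of two planar domains; the critical determinants of such products are the subject of a question recalled in \cite{G}. The norms in Theorem \ref{negative} are also built for the purpose. It would be interesting to know whether \eqref{incl} can fail for a pair of Euclidean norms.
\end{rem}

\end{document}
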